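\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage[font=small]{caption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CLP}{\mathrm{CLP}}

\title{Restricted assignment instances with configuration LP gap $61/36$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the restricted assignment problem, each job has a size and a set of eligible machines, and the jobs must be scheduled so as to minimize the largest load on a machine. The standard lower bound on the optimum comes from the configuration LP. The published bounds on its integrality gap are $3/2$ and $11/6$, and they leave open whether $3/2$ is the true value. We show that it is not, by adapting an iterative method of Haxell and Wdowinski for building graphs with no independent transversals and hypergraphs with no full rainbow matchings. First, we construct an instance whose configuration LP has value $36$ while every schedule has makespan at least $61$, so that the integrality gap is at least $61/36 > 1.694$. Second, we obtain the same bound when every job is eligible on at most three machines. Finally, we show that the integrality gap is exactly $5/3$ when all job sizes are $1$, $2$ or $3$.
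\end{abstract}

\section{Introduction}

An \textit{instance} of the restricted assignment problem consists of a finite set of machines and a finite set of jobs, where each job $j$ has a \textit{size} $p_j > 0$ and a nonempty set $\Gamma(j)$ of machines on which it is \textit{eligible}. A \textit{schedule} places every job $j$ on a machine of $\Gamma(j)$. The \textit{load} of a machine is the total size of the jobs placed on it, and the \textit{makespan} is the largest load. We write $\OPT$ for the least makespan of a schedule. Given a target $T$, a \textit{configuration} of a machine $i$ is a set of jobs that are eligible on $i$ and have total size at most $T$. The \textit{configuration LP}, denoted $\CLP(T)$, has a variable $x_{i,C} \ge 0$ for every machine $i$ and every configuration $C$ of $i$, and its constraints are
\begin{align*}
	\sum_{C} x_{i,C} \le 1 \quad \text{for every machine } i, \hspace{15mm} \sum_{i} \sum_{C \ni j} x_{i,C} \ge 1 \quad \text{for every job } j.
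\end{align*}
The least $T$ for which $\CLP(T)$ is feasible is denoted $\OPT^\ast$. The \textit{integrality gap} of a class of instances is the supremum of $\OPT/\OPT^\ast$ over that class.

Restricted assignment is a central special case of scheduling on unrelated machines, where the size of a job may depend on the machine. For both problems, Lenstra, Shmoys, and Tardos \cite{LeShTa} gave a $2$-approximation algorithm and showed that approximation within a factor less than $3/2$ is NP-hard. Narrowing this range is one of the best-known problems on approximation algorithms \cite{ScWo, WiSh}. The configuration LP was brought to allocation problems by Bansal and Sviridenko \cite{BaSv}, who showed how to solve it to any fixed accuracy in polynomial time. On unrelated machines its integrality gap is $2$, as shown by Verschae and Wiese \cite{VeWi}. For restricted assignment, however, Svensson \cite{Sv} proved an upper bound of $33/17$, using a local search that descends from an argument of Haxell \cite{Ha} on hypergraph matchings. The best published upper bound is the following \cite{JaRo1}.

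\begin{thm}[Jansen, Rohwedder] \label{upper-bound}
Every instance of the restricted assignment problem satisfies $\OPT \le \frac{11}{6} \OPT^\ast$.
\end{thm}

The best published lower bound is $3/2$, and an explicit instance attaining it was given by Jansen, Land, and Maack \cite{JaLaMa}. Svensson \cite{Sv} raised the problem of improving either bound, and Jansen and Rohwedder \cite{JaRo1} pointed out that no instance with a gap above $3/2$ was known. The range $[3/2, 11/6]$ is still the one reported in recent work \cite{EnMaVe, Sh}. Since $3/2$ is also the hardness factor of \cite{LeShTa}, it is natural to ask whether the integrality gap equals $3/2$. Our main result says that it does not.

\begin{thm} \label{main}
There exists an instance of the restricted assignment problem with $\OPT^\ast = 36$ and $\OPT \ge 61$. In particular, the integrality gap of the configuration LP is at least $61/36$.
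\end{thm}

We do not determine the integrality gap exactly. Theorem \ref{main} reduces the range from $[54/36, 66/36]$ to $[61/36, 66/36]$. It implies that no algorithm can guarantee a makespan below $\frac{61}{36}\OPT^\ast$, whatever its running time. It also shows that the upper bound of $5/3$ for instances with two job sizes \cite{JaLaMa} does not extend to all instances.

Our construction comes from a method that was developed for a different purpose. Haxell and Wdowinski \cite{HaWd1, HaWd2} built vertex-partitioned graphs with large classes and no independent transversal by repeatedly applying a simple lemma, which combines two such graphs by dissolving a class of one among the classes of the other. Wdowinski \cite{Wd} carried the method over to full rainbow matchings. There it starts from a small obstruction whose color classes are too small, and it repairs one defect at a time. In our setting a job plays the role of a color class, its eligible machines are the members of the class, and the amount by which the LP covers the job is the size of the class. The new ingredient is that we combine instances that are not yet obstructions. Each of them only forces a little load onto one outside machine, and we use that load to make the next instance stronger.

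Next, we consider how many eligible machines a job needs. The case in which every job has at most two is known as \textit{graph balancing} \cite{EbKrSg}, and for it Jansen and Rohwedder \cite{JaRo2} bounded the integrality gap by $1.749$. Our instance can be taken to be close to this case.

\begin{thm} \label{three-machines}
The instance in Theorem \ref{main} can be chosen so that every job of size $36$ is eligible on at most three machines, and every other job is eligible on exactly two machines.
\end{thm}

Finally, the small obstruction at the base of our construction is itself best possible among instances with the same job sizes.

\begin{thm} \label{small-sizes}
For the class of instances in which every job has size $1$, $2$ or $3$, the integrality gap of the configuration LP is exactly $5/3$. It is attained by an instance with twelve machines.
\end{thm}

Section \ref{section-method} sets up the construction method for schedules. Section \ref{section-frames} introduces our basic building block and proves Theorem \ref{small-sizes}. Section \ref{section-main} proves Theorem \ref{main} and Theorem \ref{three-machines}, and Section \ref{section-questions} lists some questions that remain.

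\section{The construction method} \label{section-method}

This section gives the two operations from which our instances are assembled. From now on the target is $T = 36$ unless stated otherwise, and a job of size $36$ is called \textit{large}. The \textit{size} of a configuration is the total size of its jobs. Note that a configuration containing a large job contains nothing else.

\subsection{Joining instances}

A \textit{weighting} of an instance is a choice of weights $x_{i,C} \ge 0$ such that $\sum_C x_{i,C} \le 1$ for every machine $i$. The \textit{coverage} of a job $j$ is $c(j) = \sum_i \sum_{C \ni j} x_{i,C}$, and its \textit{deficit} is $\max\{0, 1 - c(j)\}$. Thus $\CLP(36)$ is feasible exactly when some weighting leaves every job with deficit $0$.

A \textit{ported instance} is an instance together with a weighting and a distinguished machine, called the \textit{port}. We require that no large job is eligible on the port and that every configuration of the port has weight $0$. A schedule of a ported instance is \textit{valid} if every machine other than the port has load at most $60$. We say that a ported instance \textit{forces} $f$ if every valid schedule puts load at least $f$ on the port. In particular, if a ported instance forces $1$ and no job is eligible on its port, then it has no schedule of makespan at most $60$.

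The following is the version for schedules of the lemma of Haxell and Wdowinski (see \cite[Section 2.1]{Wd}), and its proof follows theirs.

\begin{lem} \label{join-lemma}
Let $I$ and $J$ be ported instances that share their port and are otherwise disjoint, and let $r$ be a large job of $J$. Form a ported instance from $I \cup J$ by deleting $r$ and making each machine $i \in \Gamma(r)$ eligible for some large job $q_i$ of $I$, where the weight of the configuration $\{r\}$ of $i$ is transferred to $\{q_i\}$. If $I$ and $J$ both force $f$, then so does the new instance.
\end{lem}

\begin{proof}
Consider a valid schedule of the new instance. If no job of $I$ is placed on a machine of $\Gamma(r)$, then the jobs of $I$ form a valid schedule of $I$, so they put load at least $f$ on the port. Otherwise some large job of $I$ is placed on a machine $i \in \Gamma(r)$. Placing $r$ on $i$ instead, and keeping the other jobs of $J$ where they are, gives a valid schedule of $J$. Since $i$ is not the port, those other jobs put load at least $f$ on the port.
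\end{proof}

We will apply Lemma \ref{join-lemma} in the following way. Suppose that each of the ported instances $I_1, \ldots, I_n$ has a distinguished large job, called its \textit{root}. Their \textit{join} is obtained by taking disjoint copies, identifying the ports, and merging the roots into one large job that is eligible wherever one of them was. This amounts to $n - 1$ applications of Lemma \ref{join-lemma}, so if every $I_\ell$ forces $f$ then the join forces $f$. The coverage of the merged root is the sum of the coverages of the original roots, and all other coverages are unchanged. A color class is enlarged in the same manner in \cite[Section 5.2]{Wd}. A large job is also spread over many copies of one structure in the unrelated machine instances of Verschae and Wiese \cite{VeWi}.

\subsection{Attaching gadgets}

Our second operation uses a machine of one instance as the port of another. That machine has to cover the deficits of the attached instance, and the next definition records what this costs.

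A ported instance is an \textit{$(f, \rho, \theta)$-gadget} if it forces $f$ and there are weights $y_D \ge 0$, indexed by the configurations $D$ of the port that have size at most $\rho$, such that $\sum_D y_D \le \theta$ and $\sum_{D \ni j} y_D$ is at least the deficit of $j$ for every job $j$. To \textit{attach} a gadget to a machine $i$ of another instance means to add a disjoint copy of the gadget and identify its port with $i$.

\begin{lem} \label{attach-lemma}
Let $I$ be a ported instance, and let $i$ be a machine of $I$ other than the port. Let $G$ be an $(f, \rho, \theta)$-gadget with $\theta > 0$, and suppose that the configurations of $i$ of size at most $36 - \rho$ have total weight at least $\theta$. Let $I'$ be obtained by attaching $G$ to $i$. Then the following statements hold:
\begin{enumerate}
	\item[(1)] In every valid schedule of $I'$, the jobs of $G$ put load at least $f$ on $i$.
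	\item[(2)] The weights at $i$ can be changed so that every job of $G$ has deficit $0$ and every job of $I$ keeps its coverage.
\end{enumerate}
\end{lem}

\begin{proof}
A valid schedule of $I'$ restricts to a valid schedule of $G$, which gives (1). For (2), let $\mathcal{C}$ be the set of configurations of $i$ in $I$ of size at most $36 - \rho$, and let $\theta' \ge \theta$ be their total weight. Take weights $y_D$ as in the definition of a gadget, and increase $y_\emptyset$ until $\sum_D y_D = \theta'$. Replace each $C \in \mathcal{C}$ by the configurations $C \cup D$, where $C \cup D$ gets weight $x_{i,C}\, y_D / \theta'$. Each $C \cup D$ has size at most $36$. Summing over $D$ returns the weight $x_{i,C}$, so the total weight at $i$ and the coverage of the jobs of $I$ do not change. Summing over $C \in \mathcal{C}$ returns the weight $y_D$, so the deficit of every job of $G$ is covered.
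\end{proof}

\section{Instances with integrality gap $5/3$} \label{section-frames}

In this section we define the one small instance on which all of our constructions are based, and we use it to prove Theorem \ref{small-sizes}.

\subsection{Definitions}

Fix positive integers $m, s, k$ and real numbers $w > 0$ and $z \ge 0$ such that
\begin{align} \label{frame-conditions}
	2s \le m, \hspace{10mm} m + s \le 36, \hspace{10mm} 4w + z \le 1.
\end{align}
Note that these imply $3s \le 36$. The \textit{frame} $F(m, s, k, w, z)$ has machines $S, Z, K_1, \ldots, K_k$ and the following jobs:
\begin{itemize}
	\item a large job $r$, the root, which is eligible only on $S$;
	\item a large job $u$, which is eligible on $Z, K_1, \ldots, K_k$;
	\item jobs $a_1, \ldots, a_k$ of size $m$, where $a_i$ is eligible on $S$ and $K_i$;
	\item jobs $b_1, b_2, b_3$ of size $s$, each eligible on $S$ and $Z$.
\end{itemize}
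Its weighting is given in Table \ref{frame-table}. By (\ref{frame-conditions}), the sets listed there are configurations and their weights are nonnegative. The total weight at each machine is exactly $1$.

\begin{table}[ht]
	\centering
	\begin{tabular}{c|l|c|c}
		Machine & Configurations & Size & Total weight \\ \hline
		$S$ & $\{r\}$ & $36$ & $w$ \\
		& $\{a_i, b_\ell\}$ for $1 \le i \le k$ and $1 \le \ell \le 3$ & $m + s$ & $3w + z$ \\
		& $\{a_i\}$ for $1 \le i \le k$ & $m$ & $1 - 4w - z$ \\ \hline
		$K_i$ & $\{u\}$ & $36$ & $(1 - w)/k$ \\
		& $\{a_i\}$ & $m$ & $1 - (1 - w)/k$ \\ \hline
		$Z$ & $\{u\}$ & $36$ & $w$ \\
		& $\{b_1, b_2, b_3\}$ & $3s$ & $1 - w - z$ \\
		& $\{b_1, b_2\}$, $\{b_1, b_3\}$, $\{b_2, b_3\}$ & $2s$ & $z$
	\end{tabular}
	\caption{The weighting of the frame $F(m, s, k, w, z)$. In each row, the total weight is divided equally among the configurations listed.}
	\label{frame-table}
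\end{table}

\begin{prop} \label{frame-prop}
In the frame $F(m, s, k, w, z)$, the root has coverage $w$ and every other job has coverage $1$. In every schedule of the frame, either $S$ or $Z$ has load at least $36 + 2s$, or some $K_i$ has load at least $36 + m$.
\end{prop}

\begin{proof}
The root has coverage $w$, and $u$ has coverage $k \cdot \frac{1 - w}{k} + w = 1$. The job $a_i$ receives $\frac{1 - w}{k}$ from $S$ and $1 - \frac{1 - w}{k}$ from $K_i$. The job $b_\ell$ receives $w + \frac{z}{3}$ from $S$ and $1 - w - z + \frac{2z}{3}$ from $Z$. This proves the first statement.

Now consider a schedule. The root is on $S$. If $S$ also holds some $a_i$ or two of the jobs $b_\ell$, then it has load at least $36 + 2s$, because $m \ge 2s$. Otherwise each $a_i$ is on $K_i$, and at least two of the jobs $b_\ell$ are on $Z$. The machine holding $u$ is then either some $K_i$, with load at least $36 + m$, or $Z$, with load at least $36 + 2s$.
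\end{proof}

\subsection{Proof of Theorem \ref{small-sizes}}

The only defect of a frame is that its root has coverage $w \le 1/4$. Merging the roots of four frames removes it.

\begin{example} \label{example-five-thirds}
Take four disjoint copies of $F(24, 12, 1, \frac{1}{4}, 0)$ and merge their roots into a single job. The result has twelve machines, and every job has coverage $1$. In any schedule, the merged root lies in one of the four copies, and Proposition \ref{frame-prop} gives a machine of that copy with load at least $60$. After dividing all sizes by $12$, we have an instance with sizes $1, 2, 3$ for which $\OPT^\ast = 3$ and $\OPT \ge 5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{small-sizes}]
Example \ref{example-five-thirds} gives the lower bound. For the upper bound, consider an instance with sizes in $\{1, 2, 3\}$, let $p$ be its largest size, and let $T = \OPT^\ast$. Then $T$ is an integer and $T \ge p$. A solution of $\CLP(T)$ yields a fractional assignment of the jobs to eligible machines in which every machine has fractional load at most $T$. By the rounding theorem of Lenstra, Shmoys, and Tardos \cite{LeShTa}, there is such a fractional assignment together with a schedule that gives each machine the jobs fully assigned to it and at most one job that is partly assigned to it. Every load in this schedule is an integer less than $T + p$. Hence $\OPT \le T + p - 1 \le (2 - \frac{1}{p})T \le \frac{5}{3}T$.
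\end{proof}

\section{Instances with integrality gap $61/36$} \label{section-main}

In this section we prove Theorem \ref{main} and Theorem \ref{three-machines}. The frame $F(24, 12, k, w, z)$ already has a machine with load at least $60$ in every schedule, so it would be enough to attach to each of its machines a gadget that forces $1$. On $S$ and $Z$, the only configurations with free space are those of size $24$, and their weights add up to $1 - 4w$. We therefore need a $(1, 12, \theta)$-gadget with $\theta < 1/2$.

Example \ref{example-five-thirds} leads to a gadget with $\theta = 49/50$, which is far too expensive for that purpose. It can, however, be attached to the machines $K_i$ when $k$ is large, since these have free space in almost all of their weight. We use this to obtain a better gadget, and after three such improvements we reach $\theta = 1/3$.

\subsection{Branches}

A \textit{branch} is a ported instance built from a frame $F(m, s, k, w, z)$ by adding a new machine as the port, and then doing either, both, or neither of the following at each machine $v$ of the frame, in this order.
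\begin{itemize}
	\item Add a \textit{spare job} of some size $t_v \in \{1, 2, 3\}$, eligible on $v$ and on the port. Insert it into every configuration of $v$ in Table \ref{frame-table} that has size at most $36 - t_v$.
	\item Attach an $(f_v, \rho_v, \theta_v)$-gadget to $v$, changing the weights at $v$ as in Lemma \ref{attach-lemma}.
\end{itemize}
We set $t_v = 0$ if $v$ has no spare job, and $f_v = 0$ if $v$ has no gadget. The root of the branch is the root of its frame. We require the following two conditions.
\begin{itemize}
	\item[(a)] We have $t_v + f_v \ge 25 - 2s$ for $v \in \{S, Z\}$, and $t_v + f_v \ge 25 - m$ for $v \in \{K_1, \ldots, K_k\}$.
	\item[(b)] If $v$ has a gadget, then once the spare job of $v$ (if any) has been inserted, the configurations of $v$ of size at most $36 - \rho_v$ have total weight at least $\theta_v$.
\end{itemize}

\begin{prop} \label{branch-prop}
Every branch has the following properties:
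\begin{enumerate}
	\item[(1)] The root has coverage $w$. The deficit of the spare job of $v$ is the total weight of the configurations of $v$ in Table \ref{frame-table} that have size greater than $36 - t_v$. Every other job has deficit $0$.
	\item[(2)] Every valid schedule places some spare job of the frame on the port.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (b) is the hypothesis of Lemma \ref{attach-lemma}. Statement (1) then follows from that lemma, from Proposition \ref{frame-prop}, and from the fact that each machine of the frame has total weight $1$.

For (2), consider a valid schedule, and let $v$ be a machine given by applying Proposition \ref{frame-prop} to the jobs of the frame. By (a), these jobs put load at least $61 - t_v - f_v$ on $v$. By Lemma \ref{attach-lemma}, the jobs of the gadget at $v$ add at least $f_v$. Since the load of $v$ is at most $60$, the machine $v$ must have a spare job that is not placed on $v$. That job is on the port.
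\end{proof}

Below, the spare jobs of a branch always mean those added to its own frame, and not those inside its attached gadgets. They are the only jobs eligible on the port of the branch.

\subsection{Proof of Theorem \ref{main}}

We construct ported instances $G_1, \ldots, G_5$ in turn. Each is the join of the branches specified for it in Table \ref{branch-table}. Every row of the table satisfies (\ref{frame-conditions}). For each $G_\ell$, the values of $w$ over all of its branches add up to $1$, so the merged root has coverage $1$. Hence, once conditions (a) and (b) have been checked, Proposition \ref{branch-prop} and Lemma \ref{join-lemma} show that only the spare jobs of $G_\ell$ have positive deficit, and that $G_\ell$ forces the size of its smallest spare job.

\begin{table}[ht]
	\centering
	\renewcommand{\arraystretch}{1.2}
	\begin{tabular}{c|c|ccccc|ccc|c}
		& Copies & $m$ & $s$ & $k$ & $w$ & $z$ & At $S$ & At each $K_i$ & At $Z$ & $(f, \rho, \theta)$ \\ \hline
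		$G_1$ & $4$ & $24$ & $12$ & $1$ & $6/25$ & $1/50$ & $1$ & $1$ & $1$ & $(1, 12, 49/50)$ \\
		& $1$ & $25$ & $11$ & $1$ & $1/25$ & $0$ & $3$ & none & $3$ & \\ \hline
		$G_2$ & $5$ & $24$ & $12$ & $40$ & $1/5$ & $1/10$ & $1$ & $G_1$ & $1$ & $(1, 10, 9/10)$ \\ \hline
		$G_3$ & $40$ & $24$ & $11$ & $10$ & $1/40$ & $0$ & $2$ and $G_2$ & $G_2$ & $3$ & $(2, 12, 11/12)$ \\ \hline
		$G_4$ & $48$ & $23$ & $11$ & $12$ & $1/48$ & $0$ & $1$ and $G_3$ & $G_3$ & $3$ & $(1, 12, 1/3)$ \\ \hline
		$G_5$ & $12$ & $24$ & $12$ & $2$ & $1/12$ & $1/3$ & $G_4$ & $G_4$ & $G_4$ &
	\end{tabular}
	\caption{The branches of $G_1, \ldots, G_5$. In the three columns for the machines, a number denotes a spare job of that size, and $G_\ell$ denotes an attached copy of that gadget. The last column gives the parameters of the resulting gadget.}
	\label{branch-table}
\end{table}

The first gadget is Example \ref{example-five-thirds} with a spare job at each of its twelve machines. In that example, $S$ and $Z$ have no free space, so their spare jobs would have deficit $1$. We therefore lower $w$ slightly and give the remaining coverage of the root to a fifth branch.

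\begin{prop} \label{gadget-1}
The ported instance $G_1$ is a $(1, 12, \frac{49}{50})$-gadget.
\end{prop}

\begin{proof}
In the first four branches we have $25 - 2s = 25 - m = 1$, and in the fifth we have $25 - 2s = 3$ and $25 - m = 0$. Thus (a) holds. Condition (b) is vacuous, and so $G_1$ forces $1$.

In each of the first four branches, the spare jobs fit only into the configurations of size $24$. These have weight $0.02$ at $S$, weight $0.02$ at $Z$, and weight $0.24$ at $K_1$. So these branches contribute a set $X$ of eight jobs of size $1$ with deficit $0.98$, and a set $Y$ of four jobs of size $1$ with deficit $0.76$. In the fifth branch, the spare job $e$ of $S$ fits only into the configuration of size $25$, so it has deficit $4w = 0.16$. The spare job $e'$ of $Z$ fits into the configuration of size $33$, so it has deficit $w = 0.04$. On the port, give the configurations
\begin{align*}
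	X \cup Y, \hspace{8mm} X \cup \{e\}, \hspace{8mm} X \cup \{e'\}, \hspace{8mm} X
\end{align*}
the weights $0.76$, $0.16$, $0.04$, $0.02$, respectively. Their sizes are $12$, $11$, $11$, $8$, their total weight is $0.98$, and they cover all of the deficits.
\end{proof}

With $G_1$ attached to them, the machines $K_i$ no longer need spare jobs. This reduces the space needed on the port from $12$ to $10$.

\begin{prop} \label{gadget-2}
The ported instance $G_2$ is a $(1, 10, \frac{9}{10})$-gadget.
\end{prop}

\begin{proof}
We have $25 - 2s = 25 - m = 1$ and $G_1$ forces $1$, so (a) holds. The configuration of $K_i$ of size $24$ has weight $1 - \frac{4}{5} \cdot \frac{1}{40} = \frac{49}{50}$, so (b) holds by Proposition \ref{gadget-1}. Thus $G_2$ forces $1$.

The configurations of size $24$ have weight $\frac{1}{10}$ at $S$ and weight $\frac{1}{10}$ at $Z$. So $G_2$ has ten spare jobs, each of size $1$ and deficit $\frac{9}{10}$. The configuration consisting of all ten, taken with weight $\frac{9}{10}$, covers these deficits.
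\end{proof}

The two units of space that we have saved allow $S$ to carry both $G_2$ and a spare job of size $2$. We can then pass to $s = 11$, which leaves enough space at $Z$ for its spare job to have a small deficit.

\begin{prop} \label{gadget-3}
The ported instance $G_3$ is a $(2, 12, \frac{11}{12})$-gadget.
\end{prop}

\begin{proof}
We have $25 - 2s = 3$ and $25 - m = 1$. The value of $t_v + f_v$ is $2 + 1$ at $S$, is $3$ at $Z$, and is $1$ at each $K_i$, so (a) holds. The configurations of $S$ of size $24$ have weight $1 - \frac{4}{40} = \frac{9}{10}$, and after the spare job is inserted they have size $26 = 36 - 10$. The configuration of $K_i$ of size $24$ has weight more than $1 - \frac{1}{k} = \frac{9}{10}$. So (b) holds by Proposition \ref{gadget-2}. Every spare job has size at least $2$, and hence $G_3$ forces $2$.

The spare job of $S$ has deficit $4w = \frac{1}{10}$, and the spare job of $Z$ has deficit $w = \frac{1}{40}$. On the port, divide weight $\frac{2}{3}$ equally among the $6$-subsets of the forty spare jobs of size $2$, and divide weight $\frac{1}{4}$ equally among the $4$-subsets of the forty spare jobs of size $3$. These configurations have size $12$ and total weight $\frac{11}{12}$. They cover each job of size $2$ by $\frac{2}{3} \cdot \frac{6}{40} = \frac{1}{10}$ and each job of size $3$ by $\frac{1}{4} \cdot \frac{4}{40} = \frac{1}{40}$.
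\end{proof}

Since $G_3$ forces $2$, we can now lower $m$ to $23$ and shrink the spare job of $S$ to size $1$. That job then fits into every configuration of $S$ other than $\{r\}$.

\begin{prop} \label{gadget-4}
The ported instance $G_4$ is a $(1, 12, \frac{1}{3})$-gadget.
\end{prop}

\begin{proof}
We have $25 - 2s = 3$ and $25 - m = 2$. The value of $t_v + f_v$ is $1 + 2$ at $S$, is $3$ at $Z$, and is $2$ at each $K_i$, so (a) holds. The configurations of $S$ of size $23$ have weight $1 - \frac{4}{48} = \frac{11}{12}$, and after the spare job is inserted they have size $24$. The configuration of $K_i$ of size $23$ has weight more than $1 - \frac{1}{k} = \frac{11}{12}$. So (b) holds by Proposition \ref{gadget-3}, and $G_4$ forces $1$.

The spare job of $S$ fits into the configurations of sizes $34$ and $23$, and the spare job of $Z$ fits into the configuration of size $33$. So both have deficit $w = \frac{1}{48}$. On the port, divide weight $\frac{1}{12}$ equally among the $12$-subsets of the forty-eight spare jobs of size $1$, and divide weight $\frac{1}{4}$ equally among the $4$-subsets of the forty-eight spare jobs of size $3$. These configurations have size $12$ and total weight $\frac{1}{3}$. They cover each spare job by $\frac{1}{12} \cdot \frac{12}{48} = \frac{1}{4} \cdot \frac{4}{48} = \frac{1}{48}$.
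\end{proof}

This is the gadget that we set out to find.

\begin{proof}[Proof of Theorem \ref{main}]
Consider a branch of $G_5$. We have $25 - 2s = 25 - m = 1$, and every machine of the frame carries a copy of $G_4$, so (a) holds. The configurations of size $24$ have weight $1 - \frac{4}{12} - \frac{1}{3} = \frac{1}{3}$ at $S$, weight $\frac{1}{3}$ at $Z$, and weight $1 - \frac{11}{24} > \frac{1}{3}$ at each $K_i$. So (b) holds by Proposition \ref{gadget-4}.

The branch has no spare jobs, so by Proposition \ref{branch-prop} it has no valid schedule. In particular it forces $1$, and by Lemma \ref{join-lemma} so does $G_5$. No job is eligible on the port of $G_5$. Deleting the port therefore leaves an instance with no schedule of makespan at most $60$, and since all sizes are integers we get $\OPT \ge 61$. On the other hand, every job of $G_5$ has deficit $0$, so $\CLP(36)$ is feasible. As some job has size $36$, we conclude that $\OPT^\ast = 36$.
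\end{proof}

The instance has about $4 \cdot 10^{10}$ machines, and its job sizes are $1, 2, 3, 11, 12, 23, 24, 25, 36$. We have not tried to minimize the number of machines.

\subsection{Proof of Theorem \ref{three-machines}}

In the instance above, every job that is not large is one of the jobs $a_i$ or $b_\ell$ of some frame, or is a spare job at some level of the construction. Each of these is eligible on exactly two machines. It remains to split the large jobs, all of which have coverage exactly $1$.

\begin{proof}[Proof of Theorem \ref{three-machines}]
Suppose that a large job $q$ has $\Gamma(q) = \{i_1, \ldots, i_n\}$ with $n \ge 4$, and let $x_\ell$ be the weight of the configuration $\{q\}$ on $i_\ell$. Add a new machine $i^\ast$, and replace $q$ by two large jobs $q'$ and $q''$ with
\begin{align*}
	\Gamma(q') = \{i_1, i_2, i^\ast\}, \hspace{10mm} \Gamma(q'') = \{i^\ast, i_3, \ldots, i_n\}.
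\end{align*}
On each $i_\ell$, transfer the weight $x_\ell$ to whichever of $q'$ and $q''$ is eligible there. On $i^\ast$, give $\{q'\}$ weight $1 - x_1 - x_2$ and give $\{q''\}$ weight $x_1 + x_2$. Both new jobs then have coverage $1$, so $\CLP(36)$ remains feasible.

A schedule of makespan at most $60$ cannot place both $q'$ and $q''$ on $i^\ast$, so it places one of them on a machine of $\Gamma(q)$. Putting $q$ on that machine and removing $q'$ and $q''$ would give a schedule of the previous instance with makespan at most $60$. Hence we still have $\OPT \ge 61$. Since $|\Gamma(q')| = 3$ and $|\Gamma(q'')| = n - 1$, finitely many such steps give the required instance.
\end{proof}

\section{Questions} \label{section-questions}

We have seen that the method of joining small obstructions applies to fractional relaxations as well as to transversals, and that it takes the integrality gap of the configuration LP well beyond $3/2$. The main problem that remains is to close the range left by Theorem \ref{upper-bound} and Theorem \ref{main}.

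\begin{ques} \label{question-exact}
What is the integrality gap of the configuration LP for restricted assignment? In particular, is it at least $17/10$?
\end{ques}

The number $36$ comes from the first gadget. Its twelve spare jobs of size $1$ have to fit next to a job of size $2T/3$, which requires $T \ge 36$. A first gadget that needs less space on its port is the most direct route to a better bound.

The rounding theorem used in Section \ref{section-frames} shows that $\OPT \le (2 - \frac{1}{p})\OPT^\ast$ whenever the sizes are integers that are at most $p$. Theorem \ref{small-sizes} says that this is tight for $p = 3$, while Theorem \ref{upper-bound} shows that it is not tight for $p \ge 7$. The first undecided case is the following.

\begin{ques} \label{question-four}
Is there an instance with integer sizes for which $\OPT^\ast = 4$ and $\OPT = 7$?
\end{ques}

Finally, every join in this paper creates a job with many eligible machines. Theorem \ref{three-machines} reduces their number to three, but its proof does not reach two.

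\begin{ques} \label{question-graph-balancing}
What is the integrality gap of the configuration LP for graph balancing?
\end{ques}

\end{document}
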